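\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{dsfont}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\1}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dbar}{\,{\mathchar'26\mkern-12mu d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Semiclassical inequalities below the exponent one]{A short proof of the Berezin--Li--Yau and Kr\"oger inequalities below the exponent one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frank and Larson proved that on bounded convex sets the inequalities of Berezin--Li--Yau and Kr\"oger remain true for some Riesz exponent $\gamma<1$ depending only on the dimension. We give a short, self-contained proof of this theorem. It treats all energies at once and needs no two-term Weyl asymptotics, heat kernel bounds or Tauberian theorems. Convexity enters only through an exterior corkscrew condition, and the inequalities extend, with a second term, to all bounded open sets that satisfy this condition.
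\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Riesz means and P\'olya's conjecture}

This note is about bounds with the semiclassical constant for eigenvalues of the Laplacian. Given a bounded open set $\Omega\subset\R^d$, we write $-\Delta_\Omega^{\rm D}$ and $-\Delta_\Omega^{\rm N}$ for the self-adjoint operators generated by the form $\int_\Omega|\nabla u|^2\,dx$ on $H^1_0(\Omega)$ and on $H^1(\Omega)$. The superscript $\sharp$ stands for either D or N. With $x_\pm:=\max\{\pm x,0\}$, the Riesz mean of order $\gamma>0$ is
$$
\Tr(-\Delta_\Omega^\sharp-\lambda)_-^\gamma\in[0,\infty]\,.
$$
If the spectrum is discrete, this is the sum of $(\lambda-\lambda_k)_+^\gamma$ over the eigenvalues $\lambda_k$. For $\gamma=0$ one counts the eigenvalues below $\lambda$.

Weyl's law, which requires some regularity of $\Omega$ in the Neumann case, says that the Riesz mean is asymptotic to $L_{\gamma,d}^{\rm sc}|\Omega|\lambda^{\gamma+\frac d2}$ as $\lambda\to\infty$, where
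\begin{equation}\label{eq:L}
L_{\gamma,d}^{\rm sc}:=\int_{\R^d}(1-|\xi|^2)_+^\gamma\,\frac{d\xi}{(2\pi)^d}=\frac{\Gamma(1+\gamma)}{(4\pi)^{\frac d2}\,\Gamma(1+\gamma+\frac d2)}\,.
\end{equation}
One would like to know for which $\gamma$ the inequalities
\begin{equation}\label{eq:polya}
\Tr(-\Delta_\Omega^{\rm D}-\lambda)_-^\gamma\le L_{\gamma,d}^{\rm sc}|\Omega|\lambda^{\gamma+\frac d2}\le\Tr(-\Delta_\Omega^{\rm N}-\lambda)_-^\gamma
\end{equation}
hold for all $\lambda\ge0$. By an argument of Aizenman and Lieb \cite{AL}, each of them passes from one exponent to all larger ones. For $\gamma=1$ they are theorems of Berezin \cite{Be} and Li and Yau \cite{LY}, and of Kr\"oger \cite{Kr}; see also \cite{La}. The case $\gamma=0$ is P\'olya's conjecture \cite{Po}. In recent preprints, Tang and Wang \cite{TW1,TW2} prove it for simply connected planar domains (Lipschitz in the Neumann case) by a method specific to the plane. For $d\ge3$ it is, to our knowledge, open even among convex sets.

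\subsection{Exponents below one}

Our purpose is to give a simple proof of the following two results of Frank and Larson \cite[Theorems 1.1 and 1.2]{FL}.

\begin{theorem}\label{thm:D}
For each $d\ge1$ one can find $\gamma\in(0,1)$ such that
$$
\Tr(-\Delta_\Omega^{\rm D}-\lambda)_-^\gamma\le L_{\gamma,d}^{\rm sc}|\Omega|\lambda^{\gamma+\frac d2}
$$
whenever $\Omega\subset\R^d$ is bounded, open and convex and $\lambda\ge0$.
\end{theorem}

\begin{theorem}\label{thm:N}
For each $d\ge1$ one can find $\gamma\in(0,1)$ such that
$$
\Tr(-\Delta_\Omega^{\rm N}-\lambda)_-^\gamma\ge L_{\gamma,d}^{\rm sc}|\Omega|\lambda^{\gamma+\frac d2}
$$
whenever $\Omega\subset\R^d$ is bounded, open and convex and $\lambda\ge0$.
\end{theorem}

The proof in \cite{FL}, also outlined in the survey \cite{FLsurvey}, is the only one we know of that covers all dimensions. It separates two regimes according to the size of $\sqrt\lambda$ times the inradius. When this product is large, it invokes the uniform two-term asymptotics of \cite{FLinv}. These rest on several Tauberian theorems, on the asymptotics in \cite{FLcrelle} and on uniform bounds for Neumann heat kernels. When the product is bounded, the inequalities for $\gamma=1$ are improved by means of Nazarov's uncertainty principle \cite{Na}, and the exponent is then lowered as in \cite{La,FLW}.

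We use none of these results. Our tools are Plancherel's theorem, the spectral theorem and Cauchy's formula, and they give a stronger statement at no extra cost. Let $0<\theta\le\frac12$. We say that $\Omega$ satisfies the \emph{exterior corkscrew condition with constant $\theta$} if, for every $x\in\partial\Omega$ and every $r>0$, the set $B_r(x)\setminus\Omega$ contains an open ball of radius $\theta r$. We denote the boundary layer of thickness $t>0$ by
$$
\Omega_t:=\{x\in\Omega:\ \dist(x,\Omega^c)<t\}\,.
$$

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $0<\theta\le\frac12$. There are $\gamma_0\in(0,1)$ and $c>0$, depending only on $d$ and $\theta$, with the following property. If a bounded open set $\Omega\subset\R^d$ satisfies the exterior corkscrew condition with constant $\theta$, then for all $\gamma\in[\gamma_0,1]$ and $\lambda>0$,
\begin{align*}
\Tr(-\Delta_\Omega^{\rm D}-\lambda)_-^\gamma&\le\bigl(L_{\gamma,d}^{\rm sc}|\Omega|-c\,|\Omega_{1/\sqrt\lambda}|\bigr)\lambda^{\gamma+\frac d2}\,,\\
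\Tr(-\Delta_\Omega^{\rm N}-\lambda)_-^\gamma&\ge\bigl(L_{\gamma,d}^{\rm sc}|\Omega|+c\,|\Omega_{1/\sqrt\lambda}|\bigr)\lambda^{\gamma+\frac d2}\,.
\end{align*}
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item[(a)] Convex sets satisfy the condition with $\theta=\frac12$, so Theorem \ref{thm:main} contains Theorems \ref{thm:D} and \ref{thm:N}. For convex sets, inequalities with a second term were obtained in \cite[Theorems 4.5 and 4.6]{FL}.
\item[(b)] Every bounded Lipschitz set satisfies the condition for some $\theta$. For each such set, \cite[Corollary 4.4]{FL} provides an exponent below one that depends on the set. That it can be chosen in terms of $d$ and $\theta$ alone appears to be new.
\item[(c)] As in \cite{FL}, the proof is effective. All constants can be computed from the estimates below, but we make no attempt to optimize them.
\end{enumerate}
\end{remarks}

\subsection{About the proof}

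From \cite{FL} we keep the plan of first gaining something at $\gamma=1$ and then spending the gain on lowering $\gamma$. The simplification comes from measuring both the gain and the cost by the same quantity. Scale so that $\lambda=1$. In Section \ref{sec:gain} we show that the inequalities for $\gamma=1$ hold with a margin of at least a constant times $|\Omega_1|$. In Sections \ref{sec:cost} and \ref{sec:proof} we show that passing from $1$ to $\gamma$ uses up only a fraction $O(1-\gamma)$ of this margin. Thus no regimes need to be distinguished, and the coefficient of the second Weyl term is never needed.

Improvements of the inequalities for $\gamma=1$ have a long history; see \cite{Me,KVW,KW,FLP} and the references in \cite{FL}. In the Dirichlet case we start from the exact remainder in Berezin's argument, as do \cite{FL,FLP}. A remainder of this kind was related to the volume of a boundary layer by Kova\v r\'ik and Weidl \cite{KW}, through Hardy's inequality. We use instead that $1+\Delta$ is a local operator. In the Neumann case, Kr\"oger's argument amounts to testing with the operator $K=\1_\Omega\1(-\Delta<1)\1_\Omega$, and we test with $2K-K^2$. This polynomial is familiar from the purification of density matrices \cite{Ni}.

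To lower the exponent, we integrate the resolvent over a contour that meets the spectrum at $\lambda$, an idea that goes back to Pleijel \cite{Pl} and Agmon \cite{Ag}. We apply it to one plane wave at a time, so that the required resolvent bound follows from a single cutoff.

\smallskip

\emph{Notation.} From now on, $\Omega$ is a bounded open set that satisfies the exterior corkscrew condition with constant $\theta$. Constants implied by $\lesssim$ and $\gtrsim$ depend only on $d$ and $\theta$. Functions on $\Omega$ are extended by zero, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\Omega)$, antilinear in the first entry. We write
$$
\hat f(\xi):=\int_{\R^d}e^{-i\xi\cdot x}f(x)\,dx\,,\qquad \dbar\xi:=\frac{d\xi}{(2\pi)^d}\,,\qquad e_\xi(x):=e^{i\xi\cdot x}\quad(x\in\Omega)\,,
$$
so that $\hat u(\xi)=\langle e_\xi,u\rangle$ for $u\in L^2(\Omega)$.

\section{Improved inequalities at the exponent one}\label{sec:gain}

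\subsection{The deficits and the boundary layer}

In this section we bound from below the deficits
$$
\cD^{\rm D}:=L_{1,d}^{\rm sc}|\Omega|-\Tr(-\Delta_\Omega^{\rm D}-1)_-\,,\qquad
\cD^{\rm N}:=\Tr(-\Delta_\Omega^{\rm N}-1)_--L_{1,d}^{\rm sc}|\Omega|\,.
$$
The second one is allowed to be $+\infty$. Let $\{u_k\}$ be an orthonormal basis of eigenfunctions of $-\Delta_\Omega^{\rm D}$, with eigenvalues $\lambda_k$.

\begin{proposition}\label{prop:D}
We have $\cD^{\rm D}\gtrsim|\Omega_1|$. Moreover,
\begin{equation}\label{eq:tail}
\cD^{\rm D}\ge\sum_{\lambda_k<1}\int_{|\xi|^2>2}|\hat u_k(\xi)|^2\dbar\xi\,.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:N}
We have $\cD^{\rm N}\gtrsim|\Omega_1|$.
\end{proposition}

Applying the corkscrew condition at a boundary point nearest to $x$, we see that
\begin{equation}\label{eq:cork}
\text{if } x\in\Omega_r\,,\text{ then } B_{2r}(x)\setminus\Omega\text{ contains an open ball of radius }\theta r\,.
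\end{equation}
This is the only geometric information we use. It implies that boundary layers grow at most linearly.

\begin{lemma}\label{lem:layer}
For all $s,t>0$ we have $|\Omega_t|\lesssim(1+t/s)\,|\Omega_s|$.
\end{lemma}

\begin{proof}
Let $m(h):=|\{x\in\Omega:\ x+h\notin\Omega\}|$. Then $m(h+h')\le m(h)+m(h')$, and $m(h)\le|\Omega_s|$ if $|h|<s$. Splitting $h$ into equal parts shorter than $s$ gives $m(h)\le(1+|h|/s)|\Omega_s|$ for every $h\in\R^d$. By \eqref{eq:cork} and Fubini's theorem,
$$
\Bigl(\frac\theta2\Bigr)^d|\Omega_t|\le\int_\Omega\frac{|B_{2t}(x)\setminus\Omega|}{|B_{2t}|}\,dx=\frac1{|B_{2t}|}\int_{B_{2t}}m(h)\,dh\le\Bigl(1+\frac{2t}s\Bigr)|\Omega_s|\,.\qedhere
$$
\end{proof}

\subsection{The Dirichlet case}

\begin{proof}[Proof of Proposition \ref{prop:D}]
Put $a(\xi):=1-|\xi|^2$ and $A_k^\pm:=\int a_\pm|\hat u_k|^2\dbar\xi$. Since $u_k\in H^1(\R^d)$, we have $1-\lambda_k=A_k^+-A_k^-$. Since $\sum_k|\hat u_k(\xi)|^2=|\Omega|$, we have $\sum_kA_k^+=L_{1,d}^{\rm sc}|\Omega|$. Therefore
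\begin{equation}\label{eq:min}
\cD^{\rm D}=\sum_k\bigl(A_k^+-(A_k^+-A_k^-)_+\bigr)=\sum_k\min\{A_k^+,A_k^-\}\,.
\end{equation}
If $\lambda_k<1$, the minimum equals $A_k^-$. As $a_-(\xi)\ge1$ for $|\xi|^2>2$, this proves \eqref{eq:tail}.

Let $\rho:=\theta/4$, and fix $0\le\psi\in C_c^\infty(B_\rho)$ with $\int\psi=1$, depending only on $d$ and $\theta$. Define $\kappa_\pm$ by $\widehat{\kappa_\pm}=a_\pm\hat\psi$. The difference $\kappa_+-\kappa_-=\psi+\Delta\psi$ is supported in $B_\rho$, so
$$
\kappa_+*u_k=\kappa_-*u_k\qquad\text{on}\quad Y:=\{y\in\R^d:\ \dist(y,\Omega)\ge\rho\}\,.
$$
Since $a|\hat\psi|^2$ is bounded, Plancherel's theorem gives $\|\kappa_\pm*u_k\|_{L^2(\R^d)}^2\lesssim A_k^\pm$. Hence $\int_Y|\kappa_+*u_k|^2\,dy\lesssim\min\{A_k^+,A_k^-\}$. We sum over $k$, using \eqref{eq:min} and Parseval's identity in $L^2(\Omega)$, and obtain
\begin{equation}\label{eq:Dlower}
\cD^{\rm D}\gtrsim\int_\Omega\int_Y|\kappa_+(y-x)|^2\,dy\,dx\,.
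\end{equation}
Because $\rho\le\frac18$ and $\frac98<\frac\pi2$, we have for $|w|\le1$
$$
\kappa_+(w)=\int_{B_\rho}\psi(w')\int_{|\xi|<1}a(\xi)\cos\bigl(\xi\cdot(w-w')\bigr)\dbar\xi\,dw'\ge L_{1,d}^{\rm sc}\cos\tfrac98>0\,.
$$
If $x\in\Omega_{1/2}$, then by \eqref{eq:cork} the set $B_1(x)\setminus\Omega$ contains a ball of radius $2\rho$. The concentric ball of radius $\rho$ lies in $Y\cap B_1(x)$, so the inner integral in \eqref{eq:Dlower} is $\gtrsim1$. We conclude that $\cD^{\rm D}\gtrsim|\Omega_{1/2}|$, and $|\Omega_{1/2}|\gtrsim|\Omega_1|$ by Lemma \ref{lem:layer}.
\end{proof}

\subsection{The Neumann case}

\begin{proof}[Proof of Proposition \ref{prop:N}]
\emph{Step 1. The trial functions.} Let $p(x):=\int_{|\xi|<1}e^{i\xi\cdot x}\dbar\xi$. This function is real, radial and belongs to $H^1(\R^d)$, and $Pu:=p*u$ defines an orthogonal projection in $L^2(\R^d)$. For $y\in\R^d$ let $p_y\in H^1(\Omega)$ be the restriction of $p(\,\cdot-y)$ to $\Omega$, and put $\omega(y):=2-\1_\Omega(y)$. If $u\in L^2(\Omega)$, then $\langle p_y,u\rangle=(Pu)(y)$ and $\langle u,Pu\rangle=\|Pu\|^2_{L^2(\R^d)}$. Consequently,
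\begin{align*}
\int_{\R^d}\omega(y)\,|\langle p_y,u\rangle|^2\,dy&=2\|Pu\|_{L^2(\R^d)}^2-\|Pu\|_{L^2(\Omega)}^2\\
&=\|u\|_{L^2(\Omega)}^2-\|u-Pu\|_{L^2(\Omega)}^2\le\|u\|_{L^2(\Omega)}^2\,.
\end{align*}
Let $A:=(-\Delta_\Omega^{\rm N}-1)_-$. We apply this bound to $u=A^{1/2}f_j$, where $\{f_j\}$ is an orthonormal basis of $L^2(\Omega)$, and sum over $j$. Since $A\ge1-(-\Delta_\Omega^{\rm N})$ as forms on $H^1(\Omega)$, we find
$$
\Tr A\ge\int_{\R^d}\omega(y)\,\langle p_y,Ap_y\rangle\,dy\ge\int_{\R^d}\omega(y)\int_\Omega q(x-y)\,dx\,dy\,,
$$
where $q:=p^2-|\nabla p|^2\in L^1(\R^d)$. By Plancherel's theorem, the right side equals $2\hat q(0)|\Omega|-\int\hat q\,|\widehat{\1_\Omega}|^2\dbar\eta$, and also $\int|\widehat{\1_\Omega}|^2\dbar\eta=|\Omega|$ and $\hat q(0)=L_{1,d}^{\rm sc}$. Thus
\begin{equation}\label{eq:Nlower}
\cD^{\rm N}\ge\int_{\R^d}\bigl(\hat q(0)-\hat q(\eta)\bigr)\,|\widehat{\1_\Omega}(\eta)|^2\dbar\eta\,.
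\end{equation}

\emph{Step 2. Computation of $\hat q$.} As $q$ is radial, we may take $\eta=(2t,0,\dots,0)$ with $t\ge0$. Then
$$
\hat q(\eta)=\int_{|\xi|<1,\ |\xi-\eta|<1}\bigl(1-\xi\cdot(\xi-\eta)\bigr)\dbar\xi
=2\int_{|\xi|<1,\ \xi_1>t}\bigl(1-|\xi|^2+2t\xi_1\bigr)\dbar\xi\,.
$$
Here we used the symmetry $\xi\mapsto\eta-\xi$ and the fact that $|\xi-\eta|\le|\xi|$ for $\xi_1>t$. The last integrand equals $2\xi_1^2+\partial_{\xi_1}\bigl[(\xi_1-t)(1-|\xi|^2)\bigr]$, and the function in square brackets vanishes on the boundary of the region of integration. So $\hat q(\eta)=4\int_{|\xi|<1,\,\xi_1>t}\xi_1^2\dbar\xi$, and for every $\eta\in\R^d$
\begin{equation}\label{eq:weight}
\hat q(0)-\hat q(\eta)=4\int_{|\xi|<1,\ 0<\xi_1<|\eta|/2}\xi_1^2\dbar\xi\gtrsim\min\{|\eta|^3,1\}\,.
\end{equation}

\emph{Step 3. Return to the boundary layer.} Let $\varphi:=\1_{B_2}/|B_2|$. Then
$$
0\le1-\hat\varphi(\eta)=\int\varphi(h)\bigl(1-\cos(\eta\cdot h)\bigr)\,dh\le2\min\{|\eta|^2,1\}\,.
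$$
Together with \eqref{eq:Nlower} and \eqref{eq:weight}, this gives
$$
\cD^{\rm N}\gtrsim\int_{\R^d}|1-\hat\varphi|^2\,|\widehat{\1_\Omega}|^2\dbar\eta=\|\1_\Omega-\varphi*\1_\Omega\|_{L^2(\R^d)}^2\,.
$$
At a point $x\in\Omega_1$, the function $\1_\Omega-\varphi*\1_\Omega$ takes the value $|B_2(x)\setminus\Omega|/|B_2|$, which is at least $(\theta/2)^d$ by \eqref{eq:cork}. Hence $\cD^{\rm N}\gtrsim|\Omega_1|$.
\end{proof}

\section{Lowering the Riesz exponent}\label{sec:cost}

In this section $H$ denotes either $-\Delta_\Omega^{\rm D}$ or $-\Delta_\Omega^{\rm N}$. We use only that $H$ is a nonnegative self-adjoint extension of $-\Delta$ on $C_c^\infty(\Omega)$. For $\frac34\le\gamma\le1$ and $E\ge0$, let
$$
g_\gamma(E):=(1-E)_+^\gamma-(1-E)_+\ge0\,.
$$

\begin{proposition}\label{prop:cost}
If $\frac34\le\gamma\le1$, $|\xi|^2\le2$ and $|\xi|\ne1$, then
$$
\bigl|\langle e_\xi,g_\gamma(H)e_\xi\rangle-g_\gamma(|\xi|^2)\,|\Omega|\bigr|\lesssim(1-\gamma)\,\frac{|\Omega_1|}{|1-|\xi|^2|^{3/4}}\,.
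$$
\end{proposition}

We deduce this from a bound for the resolvent on the unit circle. Note that
\begin{equation}\label{eq:dist}
\dist(z,[0,\infty))\ge\tfrac12|1-z|\qquad\text{if } |z|=1\,.
\end{equation}
Indeed, the distance is $1$ if $\operatorname{Re}z\le0$, and it is $|\operatorname{Im}z|\ge|1-z|/\sqrt2$ otherwise.

\begin{lemma}\label{lem:res}
Let $\tau:=|\xi|^2\le2$, let $z\in\mathbb C\setminus\{1\}$ with $|z|=1$, and put $\ell:=|\tau-z|^{-1}$. Then
$$
\Bigl|\langle e_\xi,(H-z)^{-1}e_\xi\rangle-\frac{|\Omega|}{\tau-z}\Bigr|\lesssim\frac{|\Omega_\ell|}{|1-z|}\,.
$$
\end{lemma}

\begin{proof}
Write $R:=(H-z)^{-1}$. We have $\ell\ge\frac13$, and by \eqref{eq:dist} both $\ell$ and $\|R\|$ are at most $2/|1-z|$.

Let $\chi$ be the convolution of the indicator function of $\{x:\dist(x,\Omega^c)>\ell/2\}$ with a standard mollifier supported in $B_{\ell/4}$. Then $\chi\in C_c^\infty(\Omega)$, $0\le\chi\le1$, $|\nabla\chi|\lesssim\ell^{-1}$ and $|\Delta\chi|\lesssim\ell^{-2}$, and $\chi=1$ in a neighborhood of $\Omega\setminus\Omega_\ell$. For $\zeta\in\{z,\bar z\}$ put
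$$
v_\zeta:=\frac{\chi e_\xi}{\tau-\zeta}\,,\qquad
b_\zeta:=e_\xi-(H-\zeta)v_\zeta=\Bigl(1-\chi+\frac{2i\xi\cdot\nabla\chi+\Delta\chi}{\tau-\zeta}\Bigr)e_\xi\,.
$$
Then $|v_\zeta|\le\ell$ and $|b_\zeta|\lesssim\1_{\Omega_\ell}$. From $Re_\xi=v_z+Rb_z$ and $R^*e_\xi=v_{\bar z}+R^*b_{\bar z}$ we obtain
$$
\langle e_\xi,Re_\xi\rangle=\langle e_\xi,v_z\rangle+\langle v_{\bar z},b_z\rangle+\langle b_{\bar z},Rb_z\rangle\,.
$$
The first term on the right equals $(\tau-z)^{-1}\int\chi\,dx$, which differs from $|\Omega|/(\tau-z)$ by at most $\ell\,|\Omega_\ell|$. In absolute value, the second term is $\lesssim\ell\,|\Omega_\ell|$ and the third is $\lesssim\|R\|\,|\Omega_\ell|$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cost}]
The function $G(z):=(1-z)^\gamma-(1-z)$, taken with the principal branch, is holomorphic in the unit disk and continuous on its closure. Since $G(z)=-\int_\gamma^1(1-z)^s\log(1-z)\,ds$ and $\gamma\ge\frac34$, we have
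\begin{equation}\label{eq:G}
|G(z)|\lesssim(1-\gamma)\,|1-z|^{1/2}\qquad\text{for } |z|\le1\,.
\end{equation}
For every $E\ge0$,
$$
g_\gamma(E)=\frac1{2\pi i}\oint_{|z|=1}\frac{G(z)}{z-E}\,dz\,.
$$
For $E\ne1$ this is Cauchy's formula. By \eqref{eq:dist} and \eqref{eq:G}, the integrand is $\lesssim|1-z|^{-1/2}$ uniformly in $E\ge0$. Hence the identity extends to $E=1$ by dominated convergence, and it may be integrated against the spectral measure of $H$ in the vector $e_\xi$. With $\tau=|\xi|^2$ we get
\begin{equation}\label{eq:contour}
\begin{aligned}
&\langle e_\xi,g_\gamma(H)e_\xi\rangle-g_\gamma(\tau)\,|\Omega|\\
&\qquad=-\frac1{2\pi i}\oint_{|z|=1}G(z)\Bigl(\langle e_\xi,(H-z)^{-1}e_\xi\rangle-\frac{|\Omega|}{\tau-z}\Bigr)\,dz\,.
\end{aligned}
\end{equation}
The length $\ell=|\tau-z|^{-1}$ is at least $\frac13$ and at most $\min\{|1-\tau|^{-1},2|1-z|^{-1}\}$. Lemma \ref{lem:layer} therefore gives
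$$
|\Omega_\ell|\lesssim\ell\,|\Omega_1|\lesssim|1-\tau|^{-3/4}\,|1-z|^{-1/4}\,|\Omega_1|\,.
$$
By this bound, Lemma \ref{lem:res} and \eqref{eq:G}, the absolute value of \eqref{eq:contour} is
$$
\lesssim(1-\gamma)\,\frac{|\Omega_1|}{|1-\tau|^{3/4}}\oint_{|z|=1}\frac{|dz|}{|1-z|^{3/4}}\,,
$$
and the last integral is finite.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The corkscrew condition is invariant under dilations. Replacing $\Omega$ by $\sqrt\lambda\,\Omega$, we may thus assume that $\lambda=1$. Let $\frac34\le\gamma\le1$.

For a bounded operator $A\ge0$ in $L^2(\Omega)$ and an orthonormal basis $\{f_j\}$, Plancherel's theorem gives
$$
\Tr A=\sum_j\int_{\R^d}|\langle e_\xi,A^{1/2}f_j\rangle|^2\dbar\xi=\int_{\R^d}\langle e_\xi,Ae_\xi\rangle\dbar\xi\,.
$$
We apply this to $A=g_\gamma(-\Delta_\Omega^\sharp)$ and split the integral at $|\xi|^2=2$. By \eqref{eq:L}, the integral of $g_\gamma(|\xi|^2)$ over $\{|\xi|^2\le2\}$ with respect to $\dbar\xi$ is $L_{\gamma,d}^{\rm sc}-L_{1,d}^{\rm sc}$. Since $|1-|\xi|^2|^{-3/4}$ is integrable over this ball, Proposition \ref{prop:cost} yields
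\begin{equation}\label{eq:split}
\Tr(-\Delta_\Omega^\sharp-1)_-^\gamma-L_{\gamma,d}^{\rm sc}|\Omega|=\Tr(-\Delta_\Omega^\sharp-1)_--L_{1,d}^{\rm sc}|\Omega|+T^\sharp+\mathcal E^\sharp\,,
\end{equation}
where
$$
T^\sharp:=\int_{|\xi|^2>2}\langle e_\xi,g_\gamma(-\Delta_\Omega^\sharp)e_\xi\rangle\dbar\xi\ge0
\qquad\text{and}\qquad
|\mathcal E^\sharp|\le C_1(1-\gamma)\,|\Omega_1|\,.
$$
In the Dirichlet case, \eqref{eq:G} and \eqref{eq:tail} show that
$$
T^{\rm D}=\sum_{\lambda_k<1}g_\gamma(\lambda_k)\int_{|\xi|^2>2}|\hat u_k(\xi)|^2\dbar\xi\le C_2(1-\gamma)\,\cD^{\rm D}\,.
$$
Finally, $\cD^\sharp\ge c_1|\Omega_1|$ by Propositions \ref{prop:D} and \ref{prop:N}. The positive constants $c_1$, $C_1$ and $C_2$ depend only on $d$ and $\theta$. Set
$$
\gamma_0:=1-\min\Bigl\{\frac14\,,\ \frac1{2C_2}\,,\ \frac{c_1}{4C_1}\Bigr\}\,.
$$
For $\gamma_0\le\gamma\le1$ we deduce from \eqref{eq:split} that
\begin{align*}
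\Tr(-\Delta_\Omega^{\rm D}-1)_-^\gamma-L_{\gamma,d}^{\rm sc}|\Omega|&\le-\tfrac12\cD^{\rm D}+\tfrac14c_1|\Omega_1|\le-\tfrac14c_1|\Omega_1|\,,\\
\Tr(-\Delta_\Omega^{\rm N}-1)_-^\gamma-L_{\gamma,d}^{\rm sc}|\Omega|&\ge\cD^{\rm N}-\tfrac14c_1|\Omega_1|\ge\tfrac34c_1|\Omega_1|\,.
\end{align*}
This is the assertion with $c=c_1/4$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:D} and \ref{thm:N}]
Let $\Omega$ be convex, $x\in\partial\Omega$ and $r>0$. A supporting hyperplane at $x$ cuts off an open half of $B_r(x)$ that does not meet $\Omega$, and this half contains an open ball of radius $r/2$. So Theorem \ref{thm:main} applies with $\theta=\frac12$ and gives both inequalities for $\gamma=\gamma_0$ and all $\lambda>0$. For $\lambda=0$ both sides vanish.
\end{proof}

\end{document}
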